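# Optimal Scaling Laws for Activity Detection in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider activity detection (AD) at a base station with $M$ antennas, when $s$ out of $K$ users send pilots of length $D\le s$. The known stability guarantees for non-negative least squares (NNLS) with random pilots require $s\log^2(eK/s)\lesssim D^2$. We prove that $s\log(eK/s)\lesssim D^2$ suffices, and that no pilot design or decoder can relax this condition. We also determine the best $\ell_p$ error bound for every $1\le p\le2$, up to absolute constants. The second logarithm turns out to be superfluous for $p=1$ and necessary for $p=2$. Next, we show that NNLS followed by one linear correction identifies the active set exactly with $M=O((s/D)^2\log K)$ antennas, for users of comparable strength and fixed signal-to-noise ratio. A converse for arbitrary pilots shows that this order is optimal.

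## I. Introduction

In machine-type communication, a base station (BS) has to find out from a short pilot slot which of its many users are active. With many antennas, the BS can work with the $D\times D$ sample covariance of the received signal. This matrix has $D^2$ real degrees of freedom, so the number $s$ of active users may far exceed the pilot length $D$.

Haghighatshoar, Jung and Caire [1, Theorem 4] made this quantitative for the NNLS estimator of [2]. They gave $\ell_p$ error bounds under the condition $s\log^2(eK/s)\lesssim D^2$, and concluded that $M\gg s$ antennas give a small relative error. The analysis was developed further in [3], [4]. It rests on the restricted isometry property (RIP) for matrices with sub-exponential columns [5], which is the origin of the squared logarithm. Analyses of maximum likelihood (ML) detection carry a squared logarithm as well [3], [6], [7]. The deterministic pilots of [8] allow $s\approx D^2/2$ as $M\to\infty$, but with a robustness constant that is nearly zero.

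In this paper, we determine the scaling of both the pilot length and the number of antennas. We show that:

**i)** NNLS is stable and robust once $s\log(eK/s)\lesssim D^2$ (Theorem 1). This condition and the resulting error bound are both optimal (Theorem 2).

**ii)** Under the same condition, a polynomial-time detector finds the active set exactly with $O((s/D)^2\log K)$ antennas (Theorem 3).

**iii)** Every scheme needs this many antennas, and the requirement grows exponentially in $s\log(K/s)/D^2$ (Theorem 4).

### A. Notation

Our $D,K,s$ are the $D_c,K_c,A_c$ of [1], and throughout
$$L:=\log(eK/s).$$
The letters $c,C$ denote positive absolute constants that may change from line to line, and $x\lesssim y$ means $x\le Cy$. Hermitian matrices carry the inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$, the Frobenius norm $\|\cdot\|_F$ and the operator norm $\|\cdot\|_{\rm op}$. We write $1_S$ for the indicator vector of a set $S$. The $\ell_1$ distance from $x$ to the $s$-sparse vectors is $\sigma_s(x)_1$.

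## II. Problem Formulation

### A. Signal Model

We use the model of [1]. User $k\in[K]$ has a pilot $a_k\in\mathbb C^D$ and a channel strength $\gamma_k\ge0$, with $\gamma_k=0$ when the user is inactive. The BS observes
$$Y=A\operatorname{diag}(\gamma)^{1/2}H+N\in\mathbb C^{D\times M},\tag{1}$$
where $A=[a_1,\dots,a_K]$. The matrices $H$ and $N$ are independent of each other and of $A$, with i.i.d. $\mathcal{CN}(0,1)$ and $\mathcal{CN}(0,\sigma^2)$ entries, where $\sigma^2>0$. Given $A$, the columns of $Y$ are i.i.d. Gaussian with covariance
$$\Sigma(\gamma)=\sum_k\gamma_ka_ka_k^{\mathsf H}+\sigma^2I.\tag{2}$$
We denote the sample covariance by $\widehat\Sigma=YY^{\mathsf H}/M$ and the total received power by $P=\|\gamma\|_1+\sigma^2$.

### B. Pilot Model

We call a random vector $a\in\mathbb C^D$ *admissible* if $\|a\|_2^2=D$ and, for all Hermitian $Z$ with $\|Z\|_{\rm op}\le1/6$,
$$\mathbb E\exp(a^{\mathsf H}Za-\operatorname{tr}Z)\le\exp(32\|Z\|_F^2).\tag{3}$$
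Appendix A verifies this for the two standard ensembles: independent zero-mean entries of unit magnitude (such as BPSK, QPSK or uniform phases), and the uniform distribution on the sphere of radius $\sqrt D$.

We treat the overloaded regime $s\ge D$. Sparser patterns are covered by taking $s=D$.

## III. Algorithms for Activity Detection

### A. Non-Negative Least Squares

The NNLS estimate is any
$$\gamma^*\in\operatorname*{arg\,min}_{x\in\mathbb R_+^K}\|\widehat\Sigma-\Sigma(x)\|_F.\tag{4}$$
For fixed pilots and fixed $s$, we say that a decoder $\widehat\Sigma\mapsto\gamma^*$ has *$\ell_p$ error constant* $\beta$ if
$$\|\gamma^*-\gamma\|_p\le\beta\Big(\sigma_s(\gamma)_1+\frac{\sqrt s}{D}\|\widehat\Sigma-\Sigma(\gamma)\|_F\Big)\tag{5}$$
for all $\gamma\in\mathbb R_+^K$ and all $\widehat\Sigma\succeq0$. In these terms, [1, Theorem 4] gives $\beta=Cs^{1/p-1}$ when $sL^2\le cD^2$. Our main result is the following.

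**Theorem 1.** *Let the pilots be independent and admissible, and suppose that*
$$D\le s\le K,\qquad s\log(eK/s)\le cD^2.\tag{6}$$
*With probability at least $1-2e^{-D/3000}$, NNLS satisfies (5) for every $1\le p\le2$ with*
$$\beta=C\Big(s^{1/p-1}+\frac LD\Big).\tag{7}$$

*Proof.* See Appendices B and C. □

If $sL^2\le D^2$, then $L/D\le s^{-1/2}$, and (7) returns the earlier bound for all $p$. For $p=1$, the term $L/D$ can be absorbed throughout the range (6). The same is true for every fixed $p<2$ when $K$ is polynomial in $D$. For example, at $K=D^3$ the supported number of active users rises from order $D^2/\log^2D$ to $D^2/\log D$. At $\log K=\sqrt D$ and $p=1$, it rises from order $D$ to $D^{3/2}$.

It is known that recovery can succeed beyond the reach of the RIP for matrices with independent rows [9], [10]. Those arguments do not apply directly here, because the $D^2$ entries of $a_ka_k^{\mathsf H}$ are strongly dependent. We instead add the rank-one terms one at a time and track a Huber function of the eigenvalues, which limits the influence of a few large eigenvalues.

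The next theorem shows that neither (6) nor (7) can be improved.

**Theorem 2.** *Let $1\le p\le2$.*

*(a) Let the pilots be i.i.d., either with independent uniform phases or uniform on the sphere. Suppose that $D\le s\le K/2$ and $sL\le D^2$. With probability at least $0.9$, every decoder satisfying (5) has $\beta\ge c(s^{1/p-1}+L/D)$.*

*(b) Let the pilots be arbitrary with $\|a_k\|_2^2\le D$, and let $s\le K$. If some decoder satisfies (5) with $\beta=\beta_0s^{1/p-1}$, then*
$$s\log\frac{K}{22s}\le2D^2\log(2+6\beta_0).$$

*Proof.* See Appendix D. □

**Remark 1.** Under (6), the bound of [1] therefore holds for the ensembles in (a) exactly when $s^{1-1/p}L\lesssim D$. For $p=2$, this is the condition $sL^2\lesssim D^2$. ◊

### B. NNLS Followed by a Correction Step

Exact detection calls for an entrywise error bound, an extension that [1] singles out as important. Since $\|\widehat\Sigma-\Sigma(\gamma)\|_F$ is of order $DP/\sqrt M$, bounding the $\ell_\infty$ error through (5) requires $M\gtrsim s^2$.

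We avoid this loss with a one-step correction, in the spirit of debiased sparse regression [11]. To make the correction independent of the first estimate, we split the *pilot symbols* into two halves. Let $D=2d$ and $a_k=(a_k';b_k)$ with $a_k',b_k\in\mathbb C^d$. Let $\widehat\Sigma_1,\widehat\Sigma_2$ be the corresponding diagonal blocks of $\widehat\Sigma$.

**Algorithm 1.** The inputs are $\widehat\Sigma$, $\sigma^2$, and an upper bound $g$ on the channel strengths.

1. Compute the NNLS estimate $\gamma^*$ from $\widehat\Sigma_1$ and the half-pilots $a_k'$.
2. Set $\bar\gamma_k=\min\{\gamma_k^*,g\}$.
3. Output
$$\tilde\gamma_k=\bar\gamma_k+\frac{1}{d(d-1)}\Big\langle b_kb_k^{\mathsf H}-I,\ \widehat\Sigma_2-\sum_l\bar\gamma_lb_lb_l^{\mathsf H}\Big\rangle.\tag{8}$$

The correction costs $O(KD^2)$ operations. The algorithm uses neither $s$ nor the individual channel strengths.

**Theorem 3.** *Let the $2K$ half-pilots be independent and admissible in $\mathbb C^d$, and assume (6). Let $\delta\in(0,1)$, and suppose that $u:=\log(20K/\delta)\le\min\{cD,M\}$. Fix an $s$-sparse $\gamma\in[0,g]^K$. With probability at least $1-\delta$ over the pilots, channels and noise,*
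$$|\tilde\gamma_k-\gamma_k|\le C\Big[\Big(\gamma_k+\frac PD\Big)\sqrt{\frac uM}+\frac{gu}{D}\Big]\qquad\text{for all }k.\tag{9}$$
*Suppose in addition that every active user has $\gamma_k\ge g_{\min}$, and that*
$$D\ge C\frac{g}{g_{\min}}\,u,\qquad M\ge C\Big(1+\frac{P}{Dg_{\min}}\Big)^2u.\tag{10}$$
*Then, on the same event, $\{k:\tilde\gamma_k>g_{\min}/2\}$ is exactly the set of active users.*

*Proof.* See Appendix E. □

Pilots with independent zero-mean entries of unit magnitude satisfy the hypothesis without modification. For fixed $\delta$, bounded $g/g_{\min}$ and $\sigma^2\lesssim sg$, the antenna condition reads $M\gtrsim(s/D)^2\log K$. For example, $s=D^{3/2}$ users are detected without error by $O(D\log K)$ antennas.

## IV. Converse and Discussion

### A. Scaling with the Number of Antennas

**Theorem 4.** *Let the pilots be arbitrary with $\|a_k\|_2^2\le D$. Let $\gamma=g1_S$, where $S$ is a uniformly random $s$-subset of $[K]$, independent of the pilots. Assume $K\ge2s$ and $P=sg+\sigma^2\ge32Dg$. If some detector recovers $S$ with probability at least $3/4$, then for every integer $1\le t\le s/2$,*
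$$M\ge\frac{P^2}{1024\,g^2t}\left[\Big(\frac{K}{64t}\Big)^{t/(4D^2)}-1\right].\tag{11}$$

*Proof.* See Appendix F. □

Two choices of $t$ are of interest.

**i)** Taking $t=1$ gives $M\ge\frac1{4096}\big(\frac{P}{Dg}\big)^2\log\frac K{64}$. This matches (10), including its dependence on the noise level.

**ii)** Take $t=\lfloor s/2\rfloor$, with $K\ge s^{1+\alpha}$ for a fixed $\alpha>0$ and $s$ large. Put $x=s\log K/D^2$, so that $(s/D)^2\log K=sx$. Then (11) gives $M\ge cs(e^{c_\alpha x}-1)$. Thus $O((s/D)^2\log K)$ antennas can suffice only if $x$ is bounded, which is (6) up to a constant.

### B. Comparison with the Literature

The closest results on exact detection are [3, Theorem 1] and [7]. Both need a squared logarithm in the pilot condition, and both concern the global solution of a non-convex likelihood problem. The estimator of [3] has exponential complexity and is analyzed with $s$ and the channel strengths known. Theorem 3 needs one logarithm and one convex program, at the price of the dynamic-range condition in (10).

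Ramesh, Murthy and Tyagi [12] obtained the order $(s/D)^2\log K$ when every sample is measured with an independently drawn matrix. Their statistic is the analogue of $b_k^{\mathsf H}\widehat\Sigma_2b_k$. In (1), all antennas see the same pilots, so the interference between users does not average out as $M$ grows. The first stage of Algorithm 1 serves to cancel it.

Gao et al. [13] give scaling laws for the per-user error when $K/s$ is bounded, with a non-coherent converse for Gaussian codebooks. Theorem 4 concerns exact detection and holds for all pilots. Together with Theorem 2(b), it shows that the loss of robustness observed in [8] is unavoidable when $s\asymp D^2$ and $K/s\to\infty$.

## V. Conclusion

Stable AD is possible up to $s\asymp D^2/\log(eK/s)$ active users, and NNLS attains this limit. One linear correction then gives exact detection with the optimal order of antennas. We have not optimized the constants. Theorem 1 is uniform over activity patterns, whereas Theorem 3 holds for each fixed pattern. We do not know whether uncorrected NNLS or relaxed ML also attains (10).

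## Appendix: Proofs of the Results

We use the notation
$$X_k=\frac{a_ka_k^{\mathsf H}-I}{D},\qquad\Phi x=\sum_kx_kX_k,\qquad\Psi x=\frac1D\sum_kx_ka_ka_k^{\mathsf H}.$$
When $\|a_k\|_2^2=D$, the matrix $X_k$ has trace zero, Frobenius norm at most $1$ and nuclear norm at most $2$. In particular,
$$\|\Psi x\|_F^2=\|\Phi x\|_F^2+\frac1D\Big(\sum_kx_k\Big)^2.\tag{12}$$

### A. Admissible Pilots

For independent zero-mean entries of unit magnitude, we follow the decoupling proof of the Hanson–Wright inequality [14]. If $J$ is a uniformly random subset of $[D]$, then
$$a^{\mathsf H}Za-\operatorname{tr}Z=4\,\mathbb E_J\operatorname{Re}\big(a_J^{\mathsf H}Z_{J,J^c}\,a_{J^c}\big).$$
By Jensen's inequality, it suffices to bound the exponential moment for each fixed $J$. Hoeffding's lemma gives $\mathbb Ee^{\operatorname{Re}w^{\mathsf H}a}\le e^{\|w\|_2^2/2}$, and the right side is the value for a $\mathcal{CN}(0,2I)$ vector. We may therefore replace first $a_J$ and then $a_{J^c}$ by such Gaussian vectors. The exponential moment becomes $\prod_i(1-16\lambda_i^2)^{-1}$, where $\lambda_i\le1/6$ are the singular values of $Z_{J,J^c}$. This is at most $e^{32\|Z\|_F^2}$.

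For the sphere, write $a=\sqrt D\,\zeta/\|\zeta\|_2$ with $\zeta\sim\mathcal{CN}(0,I)$, and put $Z_0=Z-(\operatorname{tr}Z/D)I$. Then $a^{\mathsf H}Za-\operatorname{tr}Z=\mathbb E[\zeta^{\mathsf H}Z_0\zeta\mid a]$. Since $\operatorname{tr}Z_0=0$ and $\|Z_0\|_{\rm op}\le1/3$, Jensen's inequality bounds the exponential moment by $\det(I-Z_0)^{-1}\le e^{\|Z_0\|_F^2}\le e^{\|Z\|_F^2}$.

We record one consequence of (3) and the Chernoff bound. For independent admissible $a_l$, a fixed unit vector $w$, a fixed real vector $x$ and any $u>0$, with probability at least $1-2e^{-u}$,
$$\Big|\sum_lx_l\big(|w^{\mathsf H}a_l|^2-1\big)\Big|\le12\big(\|x\|_2\sqrt u+\|x\|_\infty u\big).\tag{13}$$

### B. A Substitute for the Restricted Isometry Property

**Proposition 1.** *There are absolute constants $c_1,C_1$ with the following property. Let the pilots be independent and admissible. Let $D\le n\le K$ be an integer, put $L_n=\log(eK/n)$, and suppose that $nL_n\le c_1D^2$. With probability at least $1-2e^{-D/3000}$, every $x\in\mathbb R^K$ can be written as $x=x'+x''$, with disjoint supports, such that*
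$$\|x'\|_1\le C_1\frac{L_n}{D}R(x),\qquad\|x''\|_2\le\frac{C_1}{\sqrt n}R(x),$$
*where $R(x)=\|x\|_1+\sqrt n\,\|\Phi x\|_F$.*

*Proof.* Put $\epsilon=1/3000$ and $\tau=\min\{D/L_n,\sqrt n\}$. The hypotheses give $D\ge1/c_1$, $\ n/(\tau D)\le\sqrt{c_1}$, and $\log(eK)=L_n+\log n\le c_1D+2\log D$. For small enough $c_1$, we therefore have
$$n\le\epsilon\tau D,\qquad\log(eK)\le\epsilon D.\tag{14}$$

Let
$$\eta(t)=\max_{|\theta|\le\tau}\big(\theta t-\theta^2/2\big)$$
be the Huber function. It equals $t^2/2$ for $|t|\le\tau$ and $\tau|t|-\tau^2/2$ otherwise. For Hermitian $W$, define
$$F(W)=\sum_i\eta(\lambda_i(W))=\max_{\|Z\|_{\rm op}\le\tau}\Big(\langle Z,W\rangle-\tfrac12\|Z\|_F^2\Big).\tag{15}$$
The maximizer $G(W)$ is obtained by clipping the eigenvalues of $W$ to $[-\tau,\tau]$, and
$$\|G(W)\|_F^2\le2F(W)\le\|W\|_F^2.\tag{16}$$

*Step 1: Integer vectors.* For $1\le j\le n$, let $\mathcal Z_j$ be the set of $z\in\mathbb Z^K$ with exactly $j$ nonzero entries and $\|z\|_1\le n$. Put
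$$\ell_i=\log(eK/i),\qquad u_j=\epsilon D+4\sum_{i\le j}\ell_i.$$
Then $|\mathcal Z_j|=2^j\binom Kj\binom nj\le e^{3j\ell_j}$, so
$$\sum_j|\mathcal Z_j|e^{-u_j}\le e^{-\epsilon D}\sum_{j\ge1}e^{-j}\le\tfrac23e^{-\epsilon D}.\tag{17}$$

For $z\in\mathcal Z_j$, list the support as $k_1,\dots,k_j$ so that $t_i:=|z_{k_i}|$ is non-increasing, breaking ties by index. Define
$$W_i=\sum_{m\le i}z_{k_m}X_{k_m},\qquad G_i=G(W_i),\qquad\xi_i=\operatorname{sign}(z_{k_i})\langle G_{i-1},X_{k_i}\rangle,$$
with $W_0=0$. Let $\Pi_i$ be the spectral projection of $W_i$ for the eigenvalues of modulus greater than $\tau/2$. Call step $i$ *good* if $\|\Pi_{i-1}a_{k_i}\|_2^2\le D/4$, and *bad* otherwise. For fixed $z$, the pilot $a_{k_i}$ is independent of $a_{k_1},\dots,a_{k_{i-1}}$, which determine $W_{i-1}$.

*Step 2: Two uniform estimates.* Fix $z\in\mathcal Z_j$. We apply (3) conditionally at each step, with $Z=\pm G_{i-1}/(6\tau)$. This gives
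$$\mathbb E\exp\Big(\pm\frac{D}{6\tau}\sum_{i\le j}\xi_i-\frac{8}{9\tau^2}\sum_{i\le j}\|G_{i-1}\|_F^2\Big)\le1.$$
Hence, except with probability $2e^{-u_j}$,
$$\Big|\sum_{i\le j}\xi_i\Big|\le\frac{6\tau}{D}u_j+\frac{16}{3\tau D}\sum_{i\le j}\|G_{i-1}\|_F^2.\tag{18}$$

The nuclear norm of $W_{i-1}$ is at most $2n$, so $\Pi_{i-1}$ has rank $r\le4n/\tau\le4\epsilon D$. By (3) with $Z=\Pi_{i-1}/6$, step $i$ is bad with conditional probability at most
$$\exp\big(-D/24+r/6+8r/9\big)\le e^{-D/25}.$$
The probability that more than $j/2$ steps are bad is thus at most $2^je^{-jD/50}$. This is at most $e^{-u_j}$, because (14) gives $u_j\le5\epsilon jD$ and $2\le e^{\epsilon D}$.

By (17), the following holds with probability at least $1-2e^{-\epsilon D}$: for every $j$ and every $z\in\mathcal Z_j$, inequality (18) holds and at least $j/2$ steps are good. We work on this event from now on.

The restriction of $z$ to $\{k_1,\dots,k_q\}$ lies in $\mathcal Z_q$ and has the same first $q$ steps as $z$. Both statements therefore hold for every initial segment of the steps of $z$.

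*Step 3: Growth in one step.* We claim that
$$F(W_i)\ge F(W_{i-1})+t_i\xi_i+\tfrac14\eta(t_i)\,\mathbf 1\{i\text{ is good}\}.\tag{19}$$
For a bad step, take $Z=G_{i-1}$ in (15).

For a good step, let $w$ be the unit vector in the direction of $(I-\Pi_{i-1})a_{k_i}$. Then
$$\langle ww^{\mathsf H},X_{k_i}\rangle\ge\tfrac34-\tfrac1D\ge\tfrac12.$$
Take $Z=G_{i-1}+\frac\theta2\operatorname{sign}(z_{k_i})ww^{\mathsf H}$ with $0\le\theta\le\tau$. On $\ker\Pi_{i-1}$, which contains $w$, the matrix $G_{i-1}$ agrees with $W_{i-1}$ and has norm at most $\tau/2$. Hence $\|Z\|_{\rm op}\le\tau$ and $(W_{i-1}-G_{i-1})w=0$. Substituting into (15) gives
$$F(W_i)\ge F(W_{i-1})+t_i\xi_i+\tfrac14\big(\theta t_i-\theta^2/2\big).$$
Maximizing over $\theta$ proves (19).

*Step 4: Summing the steps.* Put $Q=\sum_{i\le j}\eta(t_i)$ and $F^*=\max_{0\le i\le j}F(W_i)$. Since $t_i$ is non-increasing, we may sum by parts and use (18) on each initial segment. Together with (16) and (14), this gives, for all $m\le j$,
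$$\Big|\sum_{i\le m}t_i\xi_i\Big|\le\Delta:=6\epsilon\tau t_1+\frac{24\tau}{D}\sum_{i\le j}t_i\ell_i+11\epsilon F^*.$$

To bound $\Delta$, we use $\theta t\le\eta(t)+\theta^2/2$ for $0\le\theta\le\tau$. First, $\tau t_1\le Q+n/2$. Next, put $\theta_i=2400\,\tau\ell_i/D$, which is at most $\tau$ by (14). Then
$$\frac{24\tau}{D}\sum_it_i\ell_i=\frac1{100}\sum_i\theta_it_i\le\frac Q{100}+\frac1{200}\sum_i\theta_i^2.$$
We have $\tau\le D/L_n$ and $\ell_i=L_n+\log(n/i)\le L_n\log(en/i)$, so $\theta_i\le2400\log(en/i)$. Since $\sum_{i\le n}\log^2(en/i)\le5n$, it follows that
$$\Delta\le\frac Q{50}+\frac{F^*}{100}+Cn.\tag{20}$$

At least half of the steps in each initial segment are good, and $\eta(t_i)$ is non-increasing. Summation by parts gives $\sum_{i\text{ good}}\eta(t_i)\ge Q/2$. We now sum (19) over all steps, and separately over the steps following an index at which $F^*$ is attained. This yields
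$$F(W_j)\ge Q/8-\Delta,\qquad F(W_j)\ge F^*-2\Delta.$$
Adding these inequalities and using (16) and (20), we obtain
$$\|\Phi z\|_F^2\ge2F(W_j)\ge Q/16-Cn.$$
In other words,
$$\sum_k\eta(z_k)\le16\|\Phi z\|_F^2+Cn\qquad\text{for all }z\in\mathbb Z^K\text{ with }\|z\|_1\le n.\tag{21}$$

*Step 5: Real vectors.* We use Maurey's sampling argument, which serves a similar purpose in [10], [15]. Let $\|y\|_1\le n$. Let $z$ be the sum of $n$ independent vectors, each equal to $\operatorname{sign}(y_k)e_k$ with probability $|y_k|/n$, and to $0$ with the remaining probability. Then $\|z\|_1\le n$, $\ \mathbb Ez=y$, and $\mathbb E\|\Phi z\|_F^2\le\|\Phi y\|_F^2+n$. By convexity of $\eta$, inequality (21) extends to $y$ with a larger constant $C$.

For $x\ne0$, apply this to $y=nx/R(x)$. Since $\|\Phi y\|_F^2\le n$, we get $\sum_k\eta(y_k)\le Cn$. Let $x'$ be the part of $x$ on which $|y_k|>\tau$, and let $x''=x-x'$. Since $\eta(t)\ge\tau|t|/2$ for $|t|>\tau$,
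$$\|x'\|_1\le CR(x)/\tau,\qquad\|x''\|_2\le CR(x)/\sqrt n.$$
If $\tau=D/L_n$, this is the claim. If $\tau=\sqrt n$, it gives $\|x\|_2\le CR(x)/\sqrt n$, and we take $x'=0$ and $x''=x$ instead. □

### C. Proof of Theorem 1

Let $\kappa=\lceil64C_1^2\rceil$ and $n=\kappa s$. Append $(\kappa-1)K$ fictitious users with independent admissible pilots. If $c$ in (6) is small, Proposition 1 applies to the enlarged system, with $L_n=L$. We use it only for vectors supported on the original users. By (6), we may also assume that $C_1L/D\le1/8$.

Put $h=\gamma^*-\gamma$, $\ R=R(h)$, and $\nu=\|\widehat\Sigma-\Sigma(\gamma)\|_F/D$. The matrix $\Psi\gamma^*$ is the projection of $(\widehat\Sigma-\sigma^2I)/D$ onto the closed convex cone $\Psi(\mathbb R_+^K)$, which contains $\Psi\gamma$. Hence $\|\Psi h\|_F\le\nu$. By (12) and $D\le s$,
$$\|\Phi h\|_F\le\nu,\qquad\Big|\sum_kh_k\Big|\le\sqrt s\,\nu.$$

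Let $S$ index the $s$ largest entries of $\gamma$, and write $h=h'+h''$ as in Proposition 1. Then
$$\|h_S\|_1\le\|h'\|_1+\sqrt s\,\|h''\|_2\le R/4.$$
As in [16], non-negativity now plays the role of an $\ell_1$ penalty. The negative part of $h$ satisfies $h_-\le\gamma$, so
$$\|h\|_1=\sum_kh_k+2\|h_-\|_1\le\sqrt s\,\nu+R/2+2\sigma_s(\gamma)_1.$$
Adding $\sqrt n\,\|\Phi h\|_F$ to both sides and rearranging gives
$$R\le C\big(\sigma_s(\gamma)_1+\sqrt s\,\nu\big).\tag{22}$$
Finally, by Hölder's inequality,
$$\|h\|_p\le\|h'\|_1+\|h''\|_1^{2/p-1}\|h''\|_2^{2-2/p}\le C\Big(\frac LD+s^{1/p-1}\Big)R.\qquad□$$

### D. Proof of Theorem 2

Let $v=v_+-v_-\in\mathbb R^K$, and give the decoder the input $\Sigma(v_+)$. Applying (5) with $\gamma=v_+$ and with $\gamma=v_-$ yields
$$\|v\|_p\le\beta\big(\sigma_s(v_+)_1+\sigma_s(v_-)_1+\sqrt s\,\|\Psi v\|_F\big).\tag{23}$$

*Part (a).* Take $v=1_S-1_{S'}$ for two fixed disjoint $s$-sets. Then $\mathbb E\|\Psi v\|_F^2\le2s$, so $\|\Psi v\|_F^2\le40s$ with probability at least $0.95$. By (23), $\beta\ge cs^{1/p-1}$.

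If $L\le L_0$ for an absolute constant $L_0$, this finishes the proof, since $L/D\le L_0s^{-1/2}$. So assume that $L>L_0$, with $L_0$ large. Put
$$m=\lfloor K/s\rfloor-2,\qquad j=\lfloor\log m/\log24\rfloor,$$
so that $cL\le j\le D$. We condition on $a_1$. Any other pilot $a$ satisfies
$$\mathbb P\big(|a_1^{\mathsf H}a|^2\ge jD/8\big)\ge24^{-j}.\tag{24}$$
On the sphere, this holds because the probability equals $(1-j/(8D))^{D-1}$. For uniform phases, split the sum $\operatorname{Re}(a_1^{\mathsf H}a)$ into $j$ blocks, each with $q\ge D/(2j)$ terms. A block sum is symmetric, with variance $q/2$ and fourth moment at most $3(q/2)^2$. By the Paley–Zygmund inequality, it is at least $\sqrt q/2$ with probability at least $1/24$. The blocks are independent, and (24) follows.

Among users $2,\dots,K$, fix $s$ disjoint groups of size $m$ and a further disjoint set $U$ of size $s$. From each group, select the user that maximizes $|a_1^{\mathsf H}a_k|$. Call the set of selected users $V$. Given $a_1$, the selected pilots are i.i.d., and each such pilot $b$ satisfies
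$$\mathbb E[bb^{\mathsf H}\mid a_1]=\alpha\,a_1a_1^{\mathsf H}+(1-\alpha)I$$
for some real $\alpha$. On the sphere, this follows from invariance under the unitary maps that fix $a_1$. For uniform phases, conjugate by $\operatorname{diag}(a_1)$ and use invariance under permutations of the coordinates.

Since $m\,24^{-j}\ge1$, inequality (24) gives
$$D+\alpha D(D-1)=\mathbb E\big[|a_1^{\mathsf H}b|^2\mid a_1\big]\ge jD/16.$$
The expectation is also at most $D^2$. Hence $cL/D\le\alpha\le1$.

Now take
$$v=\alpha e_1-\tfrac1s1_V+\tfrac{1-\alpha}{s}1_U.$$
Then $\|v\|_1=2$ and $\|v\|_p\ge\alpha$. Given $a_1$, the matrix $\Psi v$ has mean zero, and its random part is a sum of $2s$ independent terms of norm at most $1/s$. Thus $\mathbb E\|\Psi v\|_F^2\le2/s$. With probability at least $0.95$, inequality (23) gives $\alpha\le\beta(2+\sqrt{40})$. Combining the two lower bounds on $\beta$ proves (a).

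*Part (b).* This is a version of the standard packing argument [17, Chapters 10–11]. For a uniformly random $s$-set $S$, the variance of $\Psi1_S$ is at most $s$. So at least half of all $s$-sets are mapped into one ball of radius $\sqrt{2s}$.

For a given $S$, at most $2^s(2eK/s)^{s/2}$ of the $s$-sets $S'$ satisfy $|S'\setminus S|\le s/2$. Since $\binom Ks\ge(K/s)^s$, a greedy choice gives at least $\frac12\big(K/(8es)\big)^{s/2}$ sets that are mapped into the ball and have pairwise symmetric differences of size at least $s$.

By (23), their images are $\sqrt s/\beta_0$-separated. The Hermitian matrices have real dimension $D^2$, so comparing volumes gives
$$\tfrac12\big(K/(8es)\big)^{s/2}\le(1+3\beta_0)^{D^2}.$$
Taking logarithms proves (b). □

### E. Proof of Theorem 3

Let $\Sigma_1,\Sigma_2$ be the diagonal blocks of $\Sigma(\gamma)$, and put $E_i=\widehat\Sigma_i-\Sigma_i$. Both blocks have trace $T=dP$. We repeatedly use $\|\gamma\|_2^2\le gP$.

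*Step 1: Error of the sample covariance.* Let $\Lambda=\|\Sigma_1\|_{\rm op}$. Apply (13), with $6d$ in place of $u$, on a $1/4$-net of the unit sphere of $\mathbb C^d$ of size at most $9^{2d}$. Except with probability $2e^{-d}\le2e^{-u}$, this gives
$$\Lambda\le P+24\big(\sqrt{6dgP}+6dg\big)\le C(P+dg).$$

Condition on the pilots, and write $|X|_u=(\mathbb E|X|^u)^{1/u}$. We use two standard Gaussian facts [18].

- A $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies $|f-\mathbb Ef|_u\le C\sqrt u$.
- A matrix $U$ with $M$ i.i.d. $\mathcal{CN}(0,\Sigma_1)$ columns satisfies $\mathbb E\|U\|_{\rm op}\le C(\sqrt T+\sqrt{M\Lambda})$, by Chevet's inequality.

Let $Y_1$ be the upper half of $Y$, and let $Y_1'$ be an independent copy. The matrices $U,V=(Y_1\pm Y_1')/\sqrt2$ are again independent copies of $Y_1$, and
$$Y_1Y_1^{\mathsf H}-Y_1'Y_1'^{\mathsf H}=UV^{\mathsf H}+VU^{\mathsf H}.$$
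By Jensen's inequality, $\big|\|E_1\|_F\big|_u\le\frac2M\big|\|UV^{\mathsf H}\|_F\big|_u$.

Given $U$, the variable $\|UV^{\mathsf H}\|_F$ has second moment $T\|U\|_F^2$. It is $\sqrt\Lambda\,\|U\|_{\rm op}$-Lipschitz in the standard Gaussian matrix underlying $V$. Using the two facts and $u\le M$, we get
$$\big|\|UV^{\mathsf H}\|_F\big|_u\le\sqrt T\,\big|\|U\|_F\big|_u+C\sqrt{u\Lambda}\,\big|\|U\|_{\rm op}\big|_u\le C\sqrt M\,\big(T+\sqrt u\,\Lambda\big).$$
By Markov's inequality, except with a further probability $e^{-u}$,
$$\nu:=\|E_1\|_F/d\le C\big(P/\sqrt M+g\big).\tag{25}$$

*Step 2: Error after clipping.* Apply Appendix C in dimension $d$. It fails with probability at most $2e^{-d/3000}\le2e^{-u}$. By (22) and Proposition 1, $\gamma^*-\gamma=h'+h''$ with disjoint supports, where
$$\|h'\|_1\le C\frac{L\sqrt s}{d}\,\nu\le C\sqrt u\,\nu,\qquad\|h''\|_2\le C\nu.$$
Here we used $sL\le d^2$ and $L\le u$.

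Let $r=\bar\gamma-\gamma$. Since $0\le\gamma_l\le g$, we have $|r_l|\le\min\{|\gamma_l^*-\gamma_l|,g\}$. Hence $\|r\|_2^2\le g\|h'\|_1+\|h''\|_2^2$, and (25) gives
$$\|r\|_\infty\le g,\qquad\|r\|_2\le C\big(P/\sqrt M+g\sqrt u\big).\tag{26}$$

*Step 3: Error after the correction.* Fix $k$ and put $w=b_k/\sqrt d$. Since $b_kb_k^{\mathsf H}-I$ has trace zero, (8) gives
$$\tilde\gamma_k-\gamma_k=\frac{b_k^{\mathsf H}E_2b_k-\operatorname{tr}E_2}{d(d-1)}-\frac1{d-1}\sum_{l\ne k}r_l\big(|w^{\mathsf H}b_l|^2-1\big).\tag{27}$$

The vector $r$ is a function of the first half-pilots and $Y_1$, so it is independent of $(b_l)_l$. Condition on $r$ and $b_k$, and apply (13) and (26). Except with probability $2e^{-u}$, the second term of (27) is bounded in modulus by
$$C\Big(\frac Pd\sqrt{\frac uM}+\frac{gu}{d}\Big).$$

For the first term, we condition on the pilots instead. Each of $b_k^{\mathsf H}\widehat\Sigma_2b_k$ and $\operatorname{tr}\widehat\Sigma_2$ is a non-negative combination of independent standard exponential variables, with every weight at most $1/M$ times the mean. By Bernstein's inequality and $u\le M$, each has relative deviation at most $C\sqrt{u/M}$, except with probability $2e^{-u}$. Moreover, by (13), except with probability $2e^{-u}$,
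$$b_k^{\mathsf H}\Sigma_2b_k=d^2\gamma_k+d\sum_{l\ne k}\gamma_l|w^{\mathsf H}b_l|^2+d\sigma^2\le d^2\gamma_k+Cd(P+gu).$$
The first term of (27) is therefore bounded in modulus by $C(\gamma_k+P/d+gu/d)\sqrt{u/M}$.

A union bound over $k$ proves (9), with total failure probability at most $(8K+5)e^{-u}\le\delta$. Under (10), the right side of (9) is at most $\gamma_k/8+g_{\min}/4$. Inactive users then have $\tilde\gamma_k\le g_{\min}/4$, while active users have $\tilde\gamma_k\ge5g_{\min}/8$. □

### F. Proof of Theorem 4

We may assume that $K>64t$. If the pilots are random, fix a realization for which the error probability is at most $1/4$. Write $\Sigma_B=\Sigma(g1_B)$ and $\rho=32Dg/P\le1$.

*Step 1: Reduction to weak users.* Split $S$ uniformly at random into sets $B$ and $T$ with $|T|=t$. For $k\notin B$, put $\rho_k=g\,a_k^{\mathsf H}\Sigma_B^{-1}a_k$, and call $k$ *weak* if $\rho_k\le\rho$. By the Sherman–Morrison formula,
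$$\frac{\rho_k}{1+\rho_k}=g\,a_k^{\mathsf H}\Sigma_{B\cup\{k\}}^{-1}a_k.$$
For any set $B'$ of size $m=s-t+1\ge s/2$, concavity of $x\mapsto x/(x+\sigma^2)$ gives
$$\frac1m\sum_{k\in B'}g\,a_k^{\mathsf H}\Sigma_{B'}^{-1}a_k=\frac1m\operatorname{tr}\big(I-\sigma^2\Sigma_{B'}^{-1}\big)\le\frac{Dg}{mg+\sigma^2}\le\frac\rho{16}.$$
If $k$ is uniform outside the random set $B$, then $k$ is uniform in $B\cup\{k\}$ given that set. Hence $\mathbb E[\rho_k/(1+\rho_k)]\le\rho/16$. By Markov's inequality, $k$ fails to be weak with probability at most $1/8$.

Two more applications of Markov's inequality show that, with probability at least $1/2$, at least half of $B^c$ and at least half of $T$ are weak. Reveal to the detector $B$ and the members of $T$ that are not weak. This information determines whether the preceding event occurs. So it has a value for which the event occurs and the conditional error probability is at most $1/2$. We condition on that value.

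The unknown part $T'$ of $T$ is now uniform among the $t'$-subsets of the $K'\ge K/4$ weak users, where $t/2\le t'\le t$. By Fano's inequality,
$$I(T';Y)\ge\frac12\log\binom{K'}{t'}-\log2\ge\frac t4\log\frac{K}{64t}.\tag{28}$$

*Step 2: Upper bound on the mutual information.* The columns of $\Sigma_B^{-1/2}Y$ have covariance
$$W=W_0+\sum_{k\in T'}v_kv_k^{\mathsf H},$$
where $W_0\succeq I$ is known and $\|v_k\|_2^2=\rho_k\le\rho$. With $\overline W=\mathbb EW$, the variance bound for sampling without replacement gives $\mathbb E\|W-\overline W\|_F^2\le t\rho^2$.

Let $\mathsf P_W=\mathcal{CN}(0,W)^{\otimes M}$. The divergence $\operatorname{KL}(\mathsf P_W\|\mathsf P_{W'})$ is $M$ times the Bregman divergence of $-\log\det$. On the convex set $\mathcal C=\{W:W\succeq I\}$, the Hessian of $-\log\det$ has norm at most $1$. Therefore
$$\operatorname{KL}(\mathsf P_W\|\mathsf P_{W'})\le\tfrac M2\|W-W'\|_F^2\qquad\text{for }W,W'\in\mathcal C.$$

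Let $\Xi$ be a standard Gaussian vector in the $D^2$-dimensional space of Hermitian matrices, and put $\omega^2=t\rho^2/D^2$. Let $W'$ be the projection of $\overline W+\omega\Xi$ onto $\mathcal C$, and let $\mathsf Q=\mathbb E_\Xi\mathsf P_{W'}$. We use the mixture bound of Haussler and Opper [19], which follows from the chain rule and the Gibbs variational formula:
$$\operatorname{KL}(\mathsf P_W\|\mathsf Q)\le-\log\mathbb E_\Xi\exp\big(-\operatorname{KL}(\mathsf P_W\|\mathsf P_{W'})\big).$$
Since projection is a contraction, $\|W-W'\|_F\le\|W-\overline W-\omega\Xi\|_F$. Evaluating the Gaussian integral, with $x=M\omega^2$, gives
$$\operatorname{KL}(\mathsf P_W\|\mathsf Q)\le\frac{D^2}{2}\log(1+x)+\frac{M\|W-\overline W\|_F^2}{2(1+x)}.$$
Averaging over $T'$, we obtain
$$I(T';Y)\le\mathbb E\operatorname{KL}(\mathsf P_W\|\mathsf Q)\le\frac{D^2}{2}\Big[\log(1+x)+\frac{x}{1+x}\Big]\le D^2\log(1+x).$$
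Here $x=1024\,Mtg^2/P^2$. Comparing with (28) proves (11). □
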